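\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\g}{\mathfrak g}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Super-factorially many central configurations\\ in the spatial $n$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the growth of the number of central configurations of $n$ positive masses under Newtonian attraction. The classical lower bounds, obtained from Morse theory or by continuation from zero masses, are all of size at most $C^n n!$. We prove that in three-dimensional space the maximal number is much larger. For every large $n$ there is a non-empty open set of masses with at least $\{n/(5\log n)\}^{2n}=(n!)^{2-o(1)}$ pairwise non-similar, non-degenerate central configurations. This follows from a result on the restricted problem: for every large $k$, some non-degenerate central configuration of $k$ bodies offers at least $\lfloor (k-5)^2/2\rfloor$ non-degenerate equilibria to a test particle. In particular, the linear bound conjectured in the plane by Arustamyan, Cox, Lundberg, Perry and Rosen fails in space. The construction places a chain of bodies on the axis of a regular polygon, and then shrinks both into a regular tetrahedron.
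\end{abstract}

\tableofcontents

\section{Introduction}

Central configurations occur throughout celestial mechanics. They generate the homothetic solutions and the relative equilibria of the $n$-body problem, they describe total collisions, and they govern changes in the topology of the integral manifolds \cite{Moeckel90}. Their finiteness is the subject of Smale's sixth problem \cite{Smale}; see \cite{HM,AK} for four and five bodies. Even for the non-degenerate ones, which are finite in number, the growth with $n$ is unknown.

Lower bounds have come from three sources: (a) Moulton's theorem, which gives $n!/2$ collinear configurations \cite{Moulton}; (b) Morse theory, which gives $(3n-4)(n-1)!/2$ planar configurations when all are non-degenerate \cite{Palmore}, with refinements in \cite{McCord} and spatial versions in \cite{Pacella,Merkel}; and (c) continuation from zero masses \cite{Xia}. A larger planar estimate announced by Palmore, $(n-2)!\{2^{n-1}(n-2)+1\}$, is discussed in \cite{Albouy}. Every lower bound known to us, in the plane or in space, is at most $C^n n!$ for a constant $C$. The upper bounds supplied by B\'ezout's theorem or by fewnomial theory are far larger; see e.g.\ \cite{NWW}.

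The scale $C^n n!$ is built into these methods. In (b), the Betti numbers of the configuration space add up to $n!$. In (c), each new body is placed at an equilibrium of the restricted problem defined by the $k$ previous ones, and the known examples have $O(k)$ such equilibria. Arustamyan, Cox, Lundberg, Perry and Rosen \cite{ACLPR}, whose work is the closest to ours, count the equilibria of $k$ point masses balanced by a linear central force in the plane. They exhibit $5k-5$ equilibria, prove an exponential upper bound, and conjecture that the maximum grows linearly.

We decide the two resulting questions in $\R^3$. Is the number of non-degenerate equilibria of the restricted problem $O(k)$? Is the number of non-degenerate central configurations at most $C^n n!$? Both answers are negative.

Our first result, Theorem~\ref{thm:restricted}, gives a non-degenerate central configuration of $k$ bodies with at least $\lfloor(k-5)^2/2\rfloor$ non-degenerate equilibria. A light body on the axis of a regular $N$-gon can be surrounded by a circle of approximate equilibria, which the polygon breaks into $2N$ exact ones. We show that one polygon can do this for arbitrarily many light bodies, provided that it lies in a suitably anisotropic quadratic field. Four more bodies suffice to create that field.

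Our second result, Theorem~\ref{thm:count}, distributes small masses among these equilibria and obtains $(n!)^{2-o(1)}$ central configurations. The continuation of small masses that we use is due to Xia \cite{Xia}, and the replacement of a small mass by a cluster in a quadratic field to Moeckel \cite{Moeckel97}. Our results do not decide the planar conjecture of \cite{ACLPR} or the finiteness problem.

Section~\ref{sec:background} gives the definitions, two perturbation lemmas and the two building blocks. Section~\ref{sec:cluster} constructs the cluster. The main theorems are stated in Section~\ref{sec:count}, and Section~\ref{sec:conclusion} lists remaining questions. Proofs are collected in the appendices.

\section{Background on central configurations and restricted problems}\label{sec:background}

\subsection{Configurations in a quadratic field}

A point $y\in\R^3$ has horizontal coordinate $w=y_1+\ii y_2=\rho e^{\ii\varphi}$ and vertical coordinate $z=y_3$. The \emph{axis} is the line $w=0$. We write $Jy=(-y_2,y_1,0)$ for the generator of rotations about it.

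Let $A$ be a symmetric $3\times3$ matrix. For distinct points $q_1,\dots,q_k\in\R^3$ and masses $m_1,\dots,m_k$, set
\[
F^A_i(q;m)=Aq_i+\sum_{j\ne i}m_j\frac{q_j-q_i}{|q_j-q_i|^3}.
\]
We call $(q,m)$ an \emph{$A$-configuration} if the masses are positive and $F^A(q;m)=0$. For $A=I$ these are the central configurations, normalized so that each acceleration equals $-q_i$. The centre of mass is then the origin. Every central configuration takes this form after a translation and a dilation. Bodies are labelled, and two normalized central configurations with the same masses are \emph{similar} if an element of $O(3)$ maps one to the other.

The vector $m_iF_i^A$ is the gradient in $q_i$ of
\[
\Phi(q)=\sum_{i<j}\frac{m_im_j}{|q_i-q_j|}+\frac12\sum_i m_i\langle Aq_i,q_i\rangle .
\]
Hence the derivative $DF^A$ with respect to $q$ is self-adjoint for the inner product $\sum_i m_i\langle\xi_i,\eta_i\rangle$. Let $\g_A$ be the space of antisymmetric matrices commuting with $A$. Thus $\g_I=\mathfrak{so}(3)$, and $\g_A=\R J$ if $A=\diag(a,a,b)$ with $a\ne b$. The invariance of $\Phi$ gives, for all $q$ and $m$,
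\begin{equation}\label{eq:torque}
\sum_i m_i\langle\Omega q_i,F_i^A(q;m)\rangle=0,\qquad \Omega\in\g_A .
\end{equation}
At an $A$-configuration, the vectors $\Omega q=(\Omega q_i)_i$ with $\Omega\in\g_A$ lie in $\ker DF^A$.

\subsection{Equilibria}

\begin{definition}
An $A$-configuration $(q,m)$ that is not collinear is \emph{non-degenerate} if $\ker DF^A=\{\Omega q:\Omega\in\g_A\}$. The \emph{equilibria} of an $A$-configuration are the critical points of
\[
V(x)=\frac12\langle Ax,x\rangle+\sum_j\frac{m_j}{|x-q_j|}.
\]
An equilibrium is \emph{non-degenerate} if the Hessian of $V$ is invertible there.
\end{definition}

All configurations below are non-collinear, so the map $\Omega\mapsto\Omega q$ is injective. For $A=I$, the equilibria are the positions at which a massless body can be added to a central configuration.

For $x$ on the axis, we denote by $\kappa_N(V,x)$ the coefficient of $w^N$ in the Taylor series of $y\mapsto V(x+y)$, written in the variables $w,\bar w,z$. Suppose that $V$ is invariant under the rotation $R$ of angle $2\pi/N$ about the axis. Then only monomials $w^i\bar w^jz^l$ with $i\equiv j \pmod N$ occur. The Taylor polynomial of degree $N$ therefore has the form
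\begin{equation}\label{eq:taylor}
P(\rho^2,z)+2\Re\{\kappa_N(V,x)\,w^N\}.
\end{equation}
In particular, for $N\ge3$ the Hessian at $x$ has the form $\diag(\alpha,\alpha,\beta)$.

\subsection{Perturbation lemmas}

The first lemma is the standard stability of non-degenerate zeros. A proof can be found in \cite[Appendix~D]{CCW}.

\begin{lemma}\label{lem:stable}
Let $f_\delta$ and $f$ be $C^1$ maps from a neighbourhood of $x\in\R^d$ to $\R^d$, with $f_\delta\to f$ in $C^1$ as $\delta\to0$. Assume that $f(x)=0$ and that $Df(x)$ is invertible. Then $x$ has a neighbourhood in which $f_\delta$ has exactly one zero for all small $\delta$. This zero is non-degenerate and tends to $x$.
\end{lemma}

The second is a form of the continuation argument of \cite{Xia}. We prove it in Appendix~\ref{app:cont}.

\begin{lemma}\label{lem:cont}
Let $(q,m)$ be a non-degenerate $A$-configuration of $k$ bodies, and let $x_1,\dots,x_\ell$ be distinct non-degenerate equilibria. There is an analytic map $m'\mapsto q(m')$, defined near $(m,0)\in\R^{k+\ell}$, with the following properties.
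\begin{enumerate}
\item[(i)] $q(m,0)=(q,x_1,\dots,x_\ell)$ and $F^A\{q(m');m'\}=0$.
\item[(ii)] If $m'$ has positive entries, then $q(m')$ is a non-degenerate $A$-configuration.
\item[(iii)] Suppose that a rotation commuting with $A$ permutes the points $q_1,\dots,q_k$ and fixes $x_1,\dots,x_\ell$, and that this permutation preserves $m$ and $m'$. Then the rotation permutes the points of $q(m')$ in the same way.
\end{enumerate}
\end{lemma}

\subsection{Main examples}

\subsubsection{The regular tetrahedron}

The regular tetrahedron is a central configuration for all masses \cite{LF}. Varying the mass at one vertex provides the quadratic fields that we need.

\begin{lemma}\label{lem:tetra}
For every $r\in(0,1)$ there is a non-degenerate central configuration of four bodies with the following properties. It is a regular tetrahedron, invariant together with its masses under the rotation of angle $2\pi/3$ about the axis. It has an equilibrium $x$ on the axis with Hessian $\diag(a,a,b)$, where $a>0$ and $b/a=r$, and with $\kappa_3(V,x)>0$.
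\end{lemma}

\subsubsection{The regular polygon}

Let $\theta_l=2\pi l/N$, and put unit masses at $q_l=(\cos\theta_l,\sin\theta_l,0)$ for $l=0,\dots,N-1$. Define
\[
S=\sum_{j=1}^{N-1}\frac1{4\sin(\pi j/N)} .
\]
Since $\sin t\le t$, we have $S\ge N\log N/(4\pi)$, and so $S/N\to\infty$. By \emph{mode $\nu$} we mean the three-dimensional space of complex displacements $\xi_l=e^{\ii\nu\theta_l}R^l\eta$ with $\eta\in\C^3$.

\begin{lemma}\label{lem:polygon}
The following holds for all sufficiently large $N$ and all $A=\diag(S,S,b)$ with $0<b<S$.
\begin{enumerate}
\item[(i)] The polygon is a non-degenerate $A$-configuration.
\item[(ii)] The eigenvalues of $DF^A$ on the modes $\pm3$ have modulus at least $5S$.
\item[(iii)] The origin is an equilibrium with Hessian $\diag(S+N/2,\,S+N/2,\,b-N)$, and $\kappa_N(V,0)>0$.
\end{enumerate}
\end{lemma}

Lemmas~\ref{lem:tetra} and~\ref{lem:polygon} are proved in Appendix~\ref{app:examples}. The Fourier decomposition used for the polygon is classical; see e.g.\ \cite{MS}.

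\section{Equilibria of a cluster with an axis of symmetry}\label{sec:cluster}

\subsection{Assumptions and discussion}

Fix $N\ge3$ and $A=\diag(a,a,b)$ with $a\ne b$. We consider a configuration $(q,m)$ and a point $x$ satisfying the following conditions.
\begin{enumerate}
\item[(C.1)] $(q,m)$ is a non-degenerate $A$-configuration, and $R$ permutes its bodies and preserves their masses.
\item[(C.2)] $x$ is an equilibrium on the axis with Hessian $\diag(\alpha,\alpha,\beta)$, where $0<\beta<\alpha$.
\item[(C.3)] $\kappa_N(V,x)\ne0$.
\end{enumerate}
Condition (C.1) allows a light body to be placed at $x$ without destroying the symmetry. Under (C.2), that body is surrounded by a circle of approximate equilibria, and it also creates new equilibria on the axis. Condition (C.3) ensures that the circle breaks into isolated points.

\subsection{Adding one body on the axis}

\begin{proposition}\label{prop:step}
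Assume (C.1)--(C.3). Use Lemma~\ref{lem:cont} to add a mass $\varepsilon$ at $x$, leaving the other masses unchanged. For small $\varepsilon>0$, the new configuration satisfies (C.1) and has the following equilibria.
\begin{enumerate}
\item[(i)] There are $2N$ non-degenerate equilibria off the axis, which tend to $x$ as $\varepsilon\to0$.
\item[(ii)] There is an equilibrium on the axis which satisfies (C.3) and tends to $x$. Its Hessian tends to $\diag(\alpha-\beta,\alpha-\beta,3\beta)$.
\item[(iii)] Any given non-degenerate equilibrium of $(q,m)$ other than $x$ is the limit of non-degenerate equilibria of the new configuration.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:step}. When $\beta/\alpha$ is small, each new body multiplies this ratio by about three. The step can therefore be repeated many times if the initial ratio is small enough. By Lemma~\ref{lem:polygon}(iii), this is achieved by taking $b$ slightly larger than $N$.

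\subsection{The cluster}

The \emph{third moment} of a configuration is $M(q)=\sum_i m_iw_i^3$, where $w_i$ is the horizontal coordinate of $q_i$.

\begin{proposition}\label{prop:cluster}
There is $N_0$ such that the following holds for all $N\ge N_0$ and $p\ge1$. For some $A=\diag(a,a,b)$ with $0<b<a$, there is a non-degenerate $A$-configuration of $N+p+1$ bodies with at least $2Np$ non-degenerate equilibria and with $M\ne0$.
\end{proposition}

This is proved in Appendix~\ref{app:cluster}. The configuration consists of the polygon, $p$ bodies along the axis, and one very light body off the axis. The last body makes $M$ non-zero, which will fix the orientation of the cluster inside the tetrahedron.

\section{Counting equilibria and central configurations}\label{sec:count}

\subsection{The restricted problem}

The anisotropic field of Section~\ref{sec:cluster} can be replaced by four bodies.

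\begin{proposition}\label{prop:embed}
Let $A=\diag(a,a,b)$ with $0<b<a$. Suppose that a non-degenerate $A$-configuration of $k$ bodies has $M\ne0$ and at least $L$ non-degenerate equilibria. Then there is a non-degenerate central configuration of $k+4$ bodies, not contained in a plane, with at least $L$ non-degenerate equilibria.
\end{proposition}

The proof is given in Appendix~\ref{app:embed}. Together with Proposition~\ref{prop:cluster}, it answers the first question of the introduction.

\begin{theorem}\label{thm:restricted}
For every sufficiently large $k$ there is a non-degenerate, non-planar central configuration of $k$ positive masses in $\R^3$ with at least $\lfloor(k-5)^2/2\rfloor$ non-degenerate equilibria.
\end{theorem}

In the setting of \cite{ACLPR} the masses may be placed arbitrarily. Theorem~\ref{thm:restricted} shows that linear growth fails in space even when they are required to form a central configuration.

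\subsection{The full problem}

\begin{theorem}\label{thm:count}
For every sufficiently large $n$ there is a non-empty open subset of $(0,\infty)^n$ such that, for all masses in it, the Newtonian $n$-body problem in $\R^3$ has at least
\[
\left(\frac{n}{5\log n}\right)^{2n}=(n!)^{2-o(1)}
\]
pairwise non-similar, non-degenerate central configurations.
\end{theorem}

Both theorems are proved in Appendix~\ref{app:theorems}. Theorem~\ref{thm:count} excludes every upper bound of the form $C^n(n!)^\gamma$ with $\gamma<2$. Since the set of masses is open, such a bound cannot be rescued by a genericity assumption. Moreover, a normalized central configuration $q$ in $\R^3\subset\C^2$ gives the solution $t\mapsto e^{\ii t}q$. The same lower bound therefore holds for the number of relative equilibria in $\R^4$.

\section{Conclusion and perspectives}\label{sec:conclusion}

In space, the number of central configurations can be almost the square of the total Betti number of the configuration space. Several questions remain.

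First, we have no matching upper bounds. We do not know whether the exponent $2$ is optimal in either theorem.

Second, the construction needs many bodies that are fixed by a rotation of large order, whereas a rotation of the plane fixes a single point. It therefore gives no information on the planar conjecture of \cite{ACLPR}, or on a bound $C^nn!$ for planar configurations.

Third, our masses have widely separated sizes, and we do not estimate the open set in Theorem~\ref{thm:count}. It would be interesting to know whether super-factorial growth occurs when the mass ratios stay bounded.

\appendix

\section{Proof of Lemma~\ref{lem:cont}}\label{app:cont}

We remove the rotational symmetry with a slice and a multiplier, and then apply the implicit function theorem.

\begin{proof}
Consider the following square system in the unknowns $(q',\Omega)\in\R^{3(k+\ell)}\times\g_A$:
\begin{equation}\label{eq:extended}
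\begin{aligned}
F_i^A(q';m')+\Omega q_i'&=0 &&(i\le k),\\
\textstyle\sum_{i\le k}m_i\langle\Omega'q_i,\,q_i'-q_i\rangle&=0 &&(\Omega'\in\g_A),\\
F_i^A(q';m')&=0 &&(i>k).
\end{aligned}
\end{equation}
For $m'=(m,0)$ it is solved by $q'=(q,x_1,\dots,x_\ell)$ and $\Omega=0$. For these masses the first two lines do not involve the new bodies, so the Jacobian is block triangular. The diagonal blocks of the new bodies are the Hessians of $V$ at the $x_j$, which are invertible.

Let $(\xi,\dot\Omega)$ be in the kernel of the remaining block, so that $DF^A\xi+\dot\Omega q=0$. The two terms lie in the range and in the kernel of a self-adjoint operator, so both vanish. Hence $\dot\Omega=0$ and $\xi=\Omega''q$ for some $\Omega''\in\g_A$. The second line of \eqref{eq:extended} then gives $\xi=0$.

The implicit function theorem now provides a locally unique solution, analytic in $m'$. By \eqref{eq:torque} it satisfies $\sum_{i\le k}m_i'|\Omega q_i'|^2=0$. The first $k$ bodies have positive masses and are not collinear, so $\Omega=0$. This proves (i).

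The Jacobian of \eqref{eq:extended} stays invertible for $m'$ near $(m,0)$. Thus $\ker DF^A$ meets trivially the subspace defined by the linearized second line, which has codimension $\dim\g_A$. So $\dim\ker DF^A\le\dim\g_A$, and (ii) follows.

Finally, rotating and relabelling the bodies as in (iii) preserves the system and fixes the initial solution. Local uniqueness gives (iii).
\end{proof}

\section{Proofs of Lemmas~\ref{lem:tetra} and~\ref{lem:polygon}}\label{app:examples}

\subsection{Proof of Lemma~\ref{lem:tetra}}

\begin{proof}
Take total mass $1$. Write $c=\sum_i m_iq_i$, $r_{ij}=|q_i-q_j|$ and $h(t)=1/t+t^2/2$. Then
\[
\Phi=\tfrac12|c|^2+\sum_{i<j}m_im_j\,h(r_{ij}).
\]
Since $h'(1)=0$ and $h''(1)=3$, a tetrahedron with unit edges and $c=0$ is a critical point. The Hessian form there is $|\dot c|^2+3\sum_{i<j}m_im_j\dot r_{ij}^2$. A tetrahedron is infinitesimally rigid, so the kernel consists of the infinitesimal rotations. The configuration is thus non-degenerate. Moreover $V(x)=\sum_im_ih(|x-q_i|)$ up to an additive constant.

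Let the base be horizontal, with vertices of horizontal coordinates $w_j=3^{-1/2}e^{2\pi\ii j/3}$ and masses $(1-\mu)/3$. The apex has mass $\mu$ and lies at height $H=\sqrt{2/3}$ above the base. Let $x$ be the point of the axis at height $t\in(0,H/4]$ above the base. Its distance to the base vertices is $d=(t^2+1/3)^{1/2}<1$, and its distance to the apex is $s=H-t<1$. It is an equilibrium if and only if
\[
\frac{\mu}{1-\mu}=\frac{t\,(d^{-3}-1)}{s\,(s^{-3}-1)} .
\]
This defines a continuous function $\mu(t)\in(0,1)$.

The Hessian of $V$ at $x$ is $\diag(a,a,b)$, and $2a+b=3$ because $\Delta V=3$. At $t=H/4$ the masses are equal and $x$ is the centroid, so $a=b=1$ by symmetry. As $t\to0$ we have $\mu\to0$ and $b\to1-3^{3/2}<0$. Hence $b$ takes every value in $(0,1)$, and so does $b/a=2b/(3-b)$.

The apex and the quadratic term do not contribute to $\kappa_3$. The $j$th base vertex contributes its mass times the coefficient of $w^3$ in $(d^2-w\bar w_j)^{-1/2}$. Therefore $\kappa_3(V,x)=\frac5{16}(1-\mu)3^{-3/2}d^{-7}>0$.
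\end{proof}

\subsection{Proof of Lemma~\ref{lem:polygon}}

\begin{proof}
All sums run over $j=1,\dots,N-1$. We abbreviate $t=\pi j/N$, $s=\sin t$, $c=\cos t$, $s_\nu=\sin\nu t$ and $c_\nu=\cos\nu t$. We take $N$ so large that $S>N$. Since $|q_{l+j}-q_l|=2s$, the attraction on $q_l$ equals $-Sq_l$. Hence $F^A=0$.

\emph{Step 1: an inequality.} Let $T_\nu=\sum s_\nu^2/(4s^3)$. Then $T_0=0$, $T_1=S$, $T_{N-\nu}=T_\nu$ and $T_2=4S-\sum s$. We claim that
\begin{equation}\label{eq:T}
T_\nu\ge T_2\ge4S-N>3S,\qquad 2\le\nu\le N-2 .
\end{equation}
Put $d_\nu=T_{\nu+1}-T_\nu=\sum\sin\{(2\nu+1)t\}/(4s^2)$ and $K=\lfloor(N-1)/2\rfloor$. For $1\le\nu\le K$,
\[
d_{\nu+1}-2d_\nu+d_{\nu-1}=-\sum\sin\{(2\nu+1)t\}=-\cot\frac{(2\nu+1)\pi}{2N}\le0 .
\]
So $d_0,\dots,d_{K+1}$ is a concave sequence with $d_0>0$. If $d_\nu<0$ for some $\nu\le K$, then $d_K$ and $d_{K+1}$ are both negative. This contradicts $d_{N-1-K}=-d_K$, because $N-1-K\in\{K,K+1\}$. Hence $T_\nu$ is non-decreasing for $0\le\nu\le N/2$, which gives \eqref{eq:T}.

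\emph{Step 2: the blocks of $DF^A$.} The operator $DF^A$ preserves each mode, and it does not mix vertical and horizontal displacements. For vertical displacements $\zeta_l$,
\[
(DF^A\zeta)_l=b\zeta_l+\sum\frac{\zeta_{l+j}-\zeta_l}{8s^3}.
\]
The eigenvalue on mode $\nu$ is $b-T_\nu$. It is positive for $\nu=0$, and negative for $1\le\nu\le N-1$ because $b<S\le T_\nu$.

Next let $\xi_l=e^{\ii\nu\theta_l}R^l(u,-\ii v,0)$. Up to factors of modulus one, the components of $\xi_{l+j}-\xi_l$ along and across the chord from $q_l$ to $q_{l+j}$ are $2(usc_\nu+vcs_\nu)$ and $2(ucs_\nu+vsc_\nu)$. In these two directions the Hessian of $1/|y|$ has eigenvalues $2/|y|^3$ and $-1/|y|^3$. Therefore
\[
\frac1N\langle DF^A\xi,\xi\rangle=S(|u|^2+|v|^2)+\sum\frac{2|usc_\nu+vcs_\nu|^2-|ucs_\nu+vsc_\nu|^2}{4s^3}.
\]
The horizontal block on mode $\nu$ is thus $\begin{pmatrix}X_\nu&Y_\nu\\Y_\nu&Z_\nu\end{pmatrix}$, where
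\[
X_\nu=\sum\frac{3s^2-s_\nu^2(1+s^2)}{4s^3},\qquad
Y_\nu=\sum\frac{c\,s_\nu c_\nu}{4s^2},\qquad
Z_\nu=\sum\frac{s_\nu^2(2-s^2)}{4s^3}.
\]
For $\nu=0$ this is $\diag(3S,0)$, whose kernel is the rotation $Jq$. For $\nu=\pm1$, put $\sigma=\sum s/4\le S$. Then $X_\nu=Z_\nu=2S-\sigma$ and $Y_\nu=\pm(S-\sigma)$, so the eigenvalues are $S$ and $3S-2\sigma$, both positive. For $2\le\nu\le N-2$ we have $Z_\nu>0$, and $X_\nu\le3S-T_\nu<0$ by \eqref{eq:T}. The determinant is then negative. This proves (i).

\emph{Step 3: the modes $\pm3$ and the origin.} We have $s_3=3s+O(s^3)$ and $cc_3=1+O(s^2)$. Hence $X_{\pm3}$, $Y_{\pm3}$, $Z_{\pm3}$ and $T_{\pm3}$ equal $-6S$, $\pm3S$, $18S$ and $9S$, up to errors $O(N)$. The three eigenvalues are $(6\pm\sqrt{153})S+O(N)$ and $b-9S+O(N)$. Since $N/S\to0$ and $b<S$, this proves (ii).

The origin is an equilibrium by symmetry. Its Hessian is $A+\sum_l(3q_lq_l^\top-I)$, which is the matrix in (iii). Finally, the coefficient of $w^N$ in $(1-we^{-\ii\theta_l})^{-1/2}$ is $4^{-N}\binom{2N}{N}$ for every $l$. Thus $\kappa_N(V,0)>0$.
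\end{proof}

\section{Proof of Proposition~\ref{prop:step}}\label{app:step}

We rescale around the new body. The limiting potential is rotationally symmetric, so the angular equation needs a normalization of its own.

\begin{proof}
Condition (C.1) follows from Lemma~\ref{lem:cont}, which also shows that the position $x_\varepsilon$ of the new body lies on the axis. Write the new potential as
\[
V_\varepsilon=\widetilde V_\varepsilon+\frac{\varepsilon}{|\cdot-x_\varepsilon|}.
\]
Here $\widetilde V_\varepsilon$ consists of the quadratic term and the potentials of the old bodies in their new positions. It is $R$-invariant, it is jointly analytic in $\varepsilon$ and the space variable, and $\widetilde V_0=V$. The equation of the new body reads $\nabla\widetilde V_\varepsilon(x_\varepsilon)=0$.

Away from $x$ and the old bodies, $V_\varepsilon\to V$ locally in $C^2$. So Lemma~\ref{lem:stable} gives (iii).

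Put $\delta=\varepsilon^{1/3}$ and $W_\delta(y)=\delta^{-2}\{V_\varepsilon(x_\varepsilon+\delta y)-\widetilde V_\varepsilon(x_\varepsilon)\}$. On compact subsets of $\R^3\setminus\{0\}$, the function $W_\delta$ converges in $C^2$ to
\[
W_0(y)=\frac1{|y|}+\frac{\alpha\rho^2+\beta z^2}2 .
\]

(i) The circle $\rho=\alpha^{-1/3}$, $z=0$ is critical for $W_0$. The Hessian in $(\rho,z)$ there is $\diag(3\alpha,\beta-\alpha)$, which is invertible. Apply \eqref{eq:taylor} to $\widetilde V_\varepsilon$ at $x_\varepsilon$. As a function of $y$, the Taylor remainder of $\widetilde V_\varepsilon(x_\varepsilon+\delta y)$ is $O(\delta^{N+1})$ in $C^2$ on compact sets. Also $\kappa_N(\widetilde V_\varepsilon,x_\varepsilon)\to\kappa:=\kappa_N(V,x)$. Since $\partial_\varphi$ annihilates the rotationally symmetric terms,
\[
\bigl(\partial_\rho W_\delta,\ \partial_zW_\delta,\ \delta^{2-N}\partial_\varphi W_\delta\bigr)\longrightarrow
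\bigl(\partial_\rho W_0,\ \partial_zW_0,\ -2N\rho^N\Im(\kappa e^{\ii N\varphi})\bigr)
\]
in $C^1$ near the circle. By (C.3), the limit has $2N$ zeros on the circle. Its Jacobian at each of them is block triangular and invertible. Lemma~\ref{lem:stable} yields $2N$ non-degenerate critical points of $W_\delta$, and hence of $V_\varepsilon$.

(ii) The point $(0,0,\beta^{-1/3})$ is critical for $W_0$, with invertible Hessian $\diag(\alpha-\beta,\alpha-\beta,3\beta)$. By Lemma~\ref{lem:stable}, $W_\delta$ has a unique critical point $y_\delta$ near it. Uniqueness and $R$-invariance place $y_\delta$ on the axis. The Hessian of $V_\varepsilon$ at $x'=x_\varepsilon+\delta y_\delta$ equals that of $W_\delta$ at $y_\delta$, so it has the stated limit. The potential of the new body is rotationally symmetric. Hence $\kappa_N(V_\varepsilon,x')=\kappa_N(\widetilde V_\varepsilon,x')\to\kappa\ne0$.
\end{proof}

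\section{Proof of Proposition~\ref{prop:cluster}}\label{app:cluster}

We first iterate Proposition~\ref{prop:step}. We then add one body off the axis, and check that the response of the polygon is too weak to cancel its third moment.

\begin{proof}
Take $N\ge6$ so large that Lemma~\ref{lem:polygon} applies and $S>N+1$.

\emph{Step 1: the bodies on the axis.} Choose $b\in(N,N+1)$ with $(b-N)/(S+N/2)<4^{-p}$, and let $A=\diag(S,S,b)$. By Lemma~\ref{lem:polygon}, the polygon and the point $x=0$ satisfy (C.1)--(C.3), with $\beta/\alpha<4^{-p}$.

If $r=\beta/\alpha<1/4$, the limiting ratio in Proposition~\ref{prop:step}(ii) is $3r/(1-r)$, which lies in $(0,4r)$. We can therefore apply that proposition $p$ times, each time at the axial equilibrium produced by the previous step. Each mass is taken so small that all the off-axis equilibria found earlier persist.

The result is a configuration $(q,m)$ of $N+p$ bodies satisfying (C.1). It has $2Np$ non-degenerate equilibria off the axis and one more on the axis. We still write $q_l=R^lq_0$, $0\le l<N$, for the vertices of the polygon. By decreasing the added masses, we can make $q_0$ arbitrarily close to $(1,0,0)$. We can likewise make the added bodies and these equilibria arbitrarily close to the origin.

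The symmetry $R$ acts on displacements by rotating and relabelling, and this action commutes with $DF^A$. The matrix $R$ has only the eigenvalues $1$ and $e^{\pm2\pi\ii/N}$. So the eigenspace of the action for $e^{6\pi\ii/N}$ consists of the displacements which vanish on the axial bodies and equal $e^{-3\ii\theta_l}R^l\eta$ on the polygon. The component of a displacement $\xi$ in this eigenspace is given by $\eta=\hat\xi$, where
\[
\hat\xi=\frac1N\sum_{l=0}^{N-1}e^{3\ii\theta_l}R^{-l}\xi_l\in\C^3 .
\]
Let $B$ be the $3\times3$ matrix of $DF^A$ on this eigenspace. As the added masses decrease, $B$ tends to the block of the bare polygon on mode $-3$. By Lemma~\ref{lem:polygon}(ii) we may assume that $\|B^{-1}\|\le1/S$. We may also assume that $3/4\le|q_0|\le2$, and that the $2Np+1$ equilibria lie within distance $1/4$ of the origin.

\emph{Step 2: the third moment.} Let $x$ be one of the off-axis equilibria, with horizontal coordinate $w\ne0$. Add a mass $\varepsilon$ at $x$ by Lemma~\ref{lem:cont}. For small $\varepsilon>0$ the configuration is non-degenerate, and the other $2Np$ equilibria persist by Lemma~\ref{lem:stable}. Let $M(\varepsilon)$ be its third moment. Since $M(0)=0$ by symmetry, it suffices to show that $M'(0)\ne0$.

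Let $\xi$ be the derivative at $\varepsilon=0$ of the positions of the old bodies. Differentiating their equations gives
\[
DF^A\xi=-f,\qquad f_i=\frac{x-q_i}{|x-q_i|^3},
\]
and hence $B\hat\xi=-\hat f$. The axial bodies have horizontal coordinate $0$, and the vertices have $w_l=w_0e^{\ii\theta_l}$. Therefore
\begin{equation}\label{eq:Mprime}
M'(0)=w^3+3\sum_{l=0}^{N-1}w_l^2\,(\xi_{l,1}+\ii\xi_{l,2})=w^3+3Nw_0^2\,(\hat\xi_1+\ii\hat\xi_2).
\end{equation}
With $g(y)=(y-q_0)/|y-q_0|^3$, we have
\[
\hat f=\frac1N\sum_{l=0}^{N-1}e^{3\ii\theta_l}g(R^{-l}x).
\]
Expand $g$ to second order in the horizontal variables, about the projection of $x$ on the axis. The polynomial part has frequencies at most $2$ in $\theta_l$, so it contributes nothing to the sum, because $N\ge6$. The third derivatives of $g$ are bounded by an absolute constant on $|y|\le1/4$. Hence $|\hat f|\le C|w|^3$ with $C$ absolute. Now \eqref{eq:Mprime} gives
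\[
|M'(0)-w^3|\le12\sqrt2\,C\,\frac NS\,|w|^3 .
\]
Since $N/S\to0$, the right-hand side is less than $|w|^3$ for $N\ge N_0$, where $N_0$ does not depend on $p$. Thus $M'(0)\ne0$.
\end{proof}

\section{Proof of Proposition~\ref{prop:embed}}\label{app:embed}

The cluster is shrunk to size $\delta$ around the equilibrium of Lemma~\ref{lem:tetra}. At $\delta=0$ it can rotate freely about the axis. The cubic term of the potential of the tetrahedron selects an orientation.

\begin{proof}
Denote the given $A$-configuration by $(y^0,m)$. Take the tetrahedron $q^0$ of Lemma~\ref{lem:tetra} with $r=b/a$, with potential $V$ and equilibrium $x$. Multiplying $A$ and $m$ by the same positive constant preserves all the hypotheses. So we may assume that $A$ is the Hessian of $V$ at $x$. After rotating $y^0$ about the axis, we may also assume that $M(y^0)>0$.

Let $T$ be the cubic Taylor term of $V$ at $x$. By \eqref{eq:taylor}, it is the sum of a rotationally symmetric polynomial and $2\kappa\Re(w^3)$, where $\kappa=\kappa_3(V,x)>0$.

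\emph{Step 1: the four heavy bodies.} Add to the tetrahedron $k$ bodies of masses $\delta^3m_i$ at the points $x+\delta y_i$, with $y$ near $y^0$. Consider the system \eqref{eq:extended} for the matrix $I$, with the four vertices as the old bodies. Its first two lines depend on $(y,\delta)$ only through $\delta^3$ times an analytic function. By Appendix~\ref{app:cont} and the implicit function theorem, they determine the positions $q$ of the vertices and the multiplier $\Omega$. These satisfy
\[
(q,\Omega)=(q^0,0)+\delta^3\,\Psi(y,\delta)
\]
with $\Psi$ analytic near $(y^0,0)$.

Substitute this into the equations of the light bodies and divide by $\delta$. Since $\nabla V(x+\delta y_i)=\delta Ay_i+\delta^2\nabla T(y_i)+O(\delta^3)$, they become $G(y,\delta)=0$, where $G$ is analytic and
\[
G_i(y,\delta)=F_i^A(y;m)+\delta\,\nabla T(y_i)+O(\delta^2).
\]

\emph{Step 2: the cluster.} By \eqref{eq:torque}, the function
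\[
\tau(y,\delta)=\delta^{-1}\sum_i m_i\langle Jy_i,G_i(y,\delta)\rangle
\]
extends analytically to $\delta=0$, with
\[
\tau(y,0)=\sum_im_i\,\partial_\varphi T(y_i)=-6\kappa\Im M(y).
\]
Consider the following system in the unknowns $(y,\omega)\in\R^{3k}\times\R$:
\begin{equation}\label{eq:reduced}
G(y,\delta)+\omega Jy=0,\qquad\tau(y,\delta)=0 .
\end{equation}
At $\delta=0$ it is solved by $(y^0,0)$. Let $(\xi,\dot\omega)$ lie in the kernel of the Jacobian there. From $DF^A\xi+\dot\omega Jy^0=0$, self-adjointness and non-degeneracy give $\dot\omega=0$ and $\xi\in\R Jy^0$. The derivative of $\tau(\cdot,0)$ in the direction $Jy^0$ is $-18\kappa M(y^0)\ne0$. Hence $\xi=0$.

For small $\delta>0$, the system \eqref{eq:reduced} thus has a solution $(y^\delta,\omega)$ with invertible Jacobian, and $y^\delta\to y^0$. Pairing its first equation with $Jy^\delta$ and using $\tau=0$ gives $\omega\sum_im_i|Jy_i^\delta|^2=0$. So $\omega=0$ and $G(y^\delta,\delta)=0$. All of \eqref{eq:extended} is now satisfied, and $\Omega=0$ follows as in Appendix~\ref{app:cont}. We have obtained a central configuration of $k+4$ bodies. It is not planar, because $q$ is close to $q^0$.

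\emph{Step 3: non-degeneracy.} Suppose that $D_yG\,\xi=0$ at $(y^\delta,\delta)$. Since $G$ vanishes there, also $D_y\tau\,\xi=0$. Then $(\xi,0)$ lies in the kernel of the Jacobian of \eqref{eq:reduced}, so $\xi=0$. Hence $D_yG$ is invertible. Up to scaling, $D_yG$ is the Schur complement of the invertible block of the heavy bodies in the Jacobian of \eqref{eq:extended}. That Jacobian is therefore invertible. As in Appendix~\ref{app:cont}, the central configuration is non-degenerate.

\emph{Step 4: the equilibria.} Let $V_\delta$ be the potential of the new central configuration. As $\delta\to0$,
\[
\delta^{-1}\nabla V_\delta(x+\delta u)\longrightarrow Au+\sum_im_i\frac{y_i^0-u}{|y_i^0-u|^3}
\]
locally in $C^1$, as a function of $u\in\R^3\setminus\{y^0_1,\dots,y^0_k\}$. The limit has at least $L$ non-degenerate zeros by assumption. Lemma~\ref{lem:stable} completes the proof.
\end{proof}

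\section{Proofs of Theorems~\ref{thm:restricted} and~\ref{thm:count}}\label{app:theorems}

\begin{proof}[Proof of Theorem~\ref{thm:restricted}]
Let $N=\lceil(k-5)/2\rceil$ and $p=\lfloor(k-5)/2\rfloor$, with $k$ so large that $N\ge N_0$ and $p\ge1$. Propositions~\ref{prop:cluster} and~\ref{prop:embed} give a non-degenerate, non-planar central configuration of $N+p+5=k$ bodies. It has at least $2Np=\lfloor(k-5)^2/2\rfloor$ non-degenerate equilibria.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $k=\lfloor n/\log n\rfloor$ and $L=\lfloor(k-5)^2/2\rfloor$. Take the configuration $(q,m)$ of Theorem~\ref{thm:restricted}, with distinct non-degenerate equilibria $x_1,\dots,x_L$. For each injection $\sigma:\{1,\dots,n-k\}\to\{1,\dots,L\}$, apply Lemma~\ref{lem:cont} to $x_{\sigma(1)},\dots,x_{\sigma(n-k)}$. There are finitely many injections, so the resulting maps $q^\sigma(m')$ are defined on a common neighbourhood of $(m,0)$ in $\R^n$. When $m'$ has positive entries, each $q^\sigma(m')$ is a non-degenerate central configuration.

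Suppose that $q^\sigma(m')$ and $q^{\sigma'}(m')$ are similar along a sequence $m'\to(m,0)$. By compactness of $O(3)$, some orthogonal map fixes $q_1,\dots,q_k$ and sends each $x_{\sigma(j)}$ to $x_{\sigma'(j)}$. The $q_i$ span $\R^3$, so this map is the identity and $\sigma=\sigma'$. After shrinking the neighbourhood, the configurations $q^\sigma(m')$ are therefore pairwise non-similar. The required open set is the intersection of this neighbourhood with $(0,\infty)^n$.

It remains to count. Put $X=n^2/(3\log^2n)$. For large $n$ we have $L-n\ge X$ and $1\le X\le n^2$. The number of injections is at least
\[
(L-n)^{n-k}\ge X^{n}n^{-2k}\ge X^ne^{-2n}\ge\left(\frac n{5\log n}\right)^{2n},
\]
where the last step uses $3e^2<25$.
\end{proof}

\end{document}
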